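\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{coro}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\mcO}{\mathcal{O}}
\newcommand{\mcE}{\mathcal{E}}
\newcommand{\mcT}{\mathcal{T}}
\newcommand{\mcV}{\mathcal{V}}
\newcommand{\mcW}{\mathcal{W}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\mfn}{\mathfrak{n}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\sHom}{\mathcal{H}om}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Nm}{Nm}

\begin{document}

\title{Ulrich line bundles on covers of curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

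\begin{abstract}
Let $f:C\to D$ be a cover of degree $k$ of a smooth complex projective curve of genus $h\geq 1$. We show that if the Tschirnhausen bundle has minimal slope at least $(2k+1)h$, then every semistable bundle of rank $k$ on $D$ is the direct image of a line bundle. In particular $C$ carries a line bundle with trivial direct image. For spectral covers in a line bundle $L$, the condition $\deg L\geq 6h$ is enough for all $k$. For the trivial bundle $\deg L\geq 2h+4$ is enough, and $\deg L\geq 2h+1$ is not. As a consequence, a statement of Keem and Ohbuchi on pencils on double covers of genus $g$, which is false for $g=4h$, is true for $g\geq 4h+3$.
\end{abstract}

\thanks{Mathematics Classification numbers: 14H30, 14H51, 14H60, 14M12}

\maketitle

\section{Introduction}

A vector bundle on a finite cover of $\PP^n$ is Ulrich when its direct image is trivial. Eisenbud and Schreyer \cite{ES} asked whether such bundles always exist and how small their rank can be. Anghel \cite{An} has recently found surfaces which have none. Both questions make sense for a finite cover of any variety, and one then speaks of relatively Ulrich bundles \cite{PP}. For cyclic and abelian covers these have been constructed from matrix factorizations, usually in large rank, cf. \cite{MNP}, \cite{PP}, \cite{BP}.

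Mohan Kumar, Narayanan and Parameswaran \cite{MNP} construct Ulrich bundles on double covers of $\PP^n$ by lifting relatively Ulrich bundles from double covers of curves. The best input for their method is a line bundle. A theorem stated by Keem and Ohbuchi \cite[Theorem A]{KO} would supply one whenever a curve of genus $g$ doubly covers a curve of genus $h$ and $g\geq 4h$, but the Appendix of \cite{MNP} gives a counterexample with $(g,h)=(8,2)$.

In this article we prove that relatively Ulrich \emph{line} bundles exist on all sufficiently ramified covers of curves, with no condition on the degree or the monodromy. In fact the trivial bundle can be replaced by any vector bundle. Throughout, $D$ is a smooth complex projective curve of genus $h\geq 1$. The following is proved in \S\ref{general}.

\begin{thm}\label{main}
Let $f:C\to D$ be a cover of smooth curves of degree $k\geq 2$, and write $f_*\mcO_C=\mcO_D\oplus\mcE^{\vee}$. Let $V$ be a vector bundle of rank $k$ on $D$ and put $\delta=\lceil\mu(V)-\mu_{\min}(V)\rceil$. If
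$$\mu_{\min}(\mcE)\geq (2k+1)h+k\delta\,,$$
then $V\simeq f_*A$ for some line bundle $A$ on $C$.
\end{thm}

Call $f$ \emph{primitive} if it does not factor through an intermediate curve. This is automatic when $k$ is prime. For primitive covers the hypothesis follows from a bound on the genus.

\begin{coro}\label{primitive}
Let $f:C\to D$ be a primitive cover of degree $k\geq2$, where $C$ has genus $g\geq k^3h$. Then every semistable bundle of rank $k$ on $D$ is the direct image of a line bundle. In particular, $C$ admits a relatively Ulrich line bundle.
\end{coro}

We next consider spectral covers, that is, covers contained in the total space of a line bundle $L$. Beauville, Narasimhan and Ramanan \cite{BNR} proved that a \emph{general} stable bundle is a direct image from a suitable spectral cover. We obtain \emph{every} semistable bundle from \emph{every} spectral cover, under a bound which does not involve the rank.

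\begin{thm}\label{spectral}
Let $V$ be a vector bundle of rank $k\geq2$ and $L$ a line bundle on $D$. Assume one of the following.
\begin{enumerate}
\item $\deg L\geq 4h+\max\{2h,\ \mu_{\max}(V)-\mu_{\min}(V)\}$. For semistable $V$ this reads $\deg L\geq 6h$.
\item $V$ is trivial and $\deg L\geq 2h+4$.
\end{enumerate}
Then every polynomial $y^k+a_1y^{k-1}+\cdots+a_k$ with $a_i\in H^0(L^i)$ is the characteristic polynomial of a map $\phi:V\to V\otimes L$.
\end{thm}

Part (2) says that every such polynomial equals $\det(y-\phi)$ for a $k\times k$ matrix $\phi$ with entries in $H^0(L)$. For $\PP^1$ and $L=\mcO(1)$, this is the classical fact that plane curves are linear determinants \cite{Di}. The bound is optimal up to an additive constant for every $k$, since a general polynomial has no such expression when $\deg L=2h$. For $k=2$ we get a corrected form of the statement of Keem and Ohbuchi.

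\begin{thm}\label{double}
Let $f:C\to D$ be a double cover, where $C$ has genus $g\geq 4h+3$. Then $C$ admits a relatively Ulrich line bundle. Equivalently, $C$ has a complete basepoint free $g^1_{g-2h+1}$ not composed with $f$. For every $h\geq 2$ there are double covers with $g=4h$ for which this fails.
\end{thm}

These pencils were studied by Ballico and Keem \cite{BK} for $g$ at least about $8h$. Particular double covers which carry one were constructed in \cite{BKP} and \cite{FG}.

The proofs of Theorems \ref{main} and \ref{spectral} follow one plan. We write down a degenerate solution, and show by counting dimensions that it must deform to a true one. In \S\ref{general} the degenerate solution is a map $f_*A\to V$ of corank one. In \S\ref{spectral section} and \S\ref{trivial section} it is a nilpotent $\phi$. The bound $2h+4$ needs, in addition, a result on square roots of line bundles, cf. Proposition \ref{root}. Double covers are discussed in \S\ref{double section}, and the examples which limit the bounds are in the Appendix.

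We do not settle the cases $g=4h+1$ and $g=4h+2$ of Theorem \ref{double}. Nor do we determine the minimal rank of an Ulrich bundle on a double cover of $\PP^n$ for $n\geq 3$, which is left open in \cite{MNP}.

\section{Preliminaries}

We work over $\CC$. Curves are smooth, projective and connected unless we say otherwise, and $K$ is the canonical bundle of $D$.

\subsection{Ulrich bundles}

\begin{defn}
Let $f:X\to Y$ be a finite surjective morphism of smooth projective varieties. A vector bundle $E$ on $X$ is \emph{relatively Ulrich} if $f_*E$ is trivial.
\end{defn}

Let $f:C\to D$ be a cover of degree $k$ and let $g$ be the genus of $C$. The functions of trace zero form a summand $\mcE^\vee$ of $f_*\mcO_C$, and $\mcE$ is called the Tschirnhausen bundle. It has rank $k-1$, and
\begin{equation}\label{RH}
\deg\mcE=g-1-k(h-1)\,.
\end{equation}
For a line bundle $A$ on $C$ we have $\det f_*A\simeq \Nm(A)\otimes\det\mcE^\vee$.

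\subsection{Slopes}

We write $\mu$ for the slope of a vector bundle on $D$, and $\mu_{\max}$, $\mu_{\min}$ for its largest and smallest Harder--Narasimhan slopes. The following standard facts will be used freely.
\begin{itemize}
\item If $\mu_{\min}(W)>2h-1$, then $H^1(W)=0$ and $W$ is globally generated.
\item $\mu_{\min}(\sHom(W',W))=\mu_{\min}(W)-\mu_{\max}(W')$.
\item If $W'\subset W$ has finite colength $c$, then $\mu_{\min}(W)\geq\mu_{\min}(W')$ and $\mu_{\max}(W)\leq\mu_{\max}(W')+c$.
\end{itemize}

\subsection{Spaces of sections}

We need the dimension estimate for Hilbert schemes which is familiar from Mori's theory of rational curves.

\begin{lemma}[{\cite[\S I.2, in particular Theorem I.2.15]{Ko}}]\label{Mori}
Let $T$ be a smooth variety and $Y\to D\times T$ a smooth quasi-projective morphism. The pairs $(\tau,\sigma)$, where $\tau\in T$ and $\sigma$ is a section of $Y$ over $D\times\{\tau\}$, are parametrized by a countable disjoint union $\Sigma$ of schemes of finite type. If $\mcT$ is the pullback by $\sigma$ of the relative tangent bundle, then
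$$\dim T+\chi(\mcT)\leq\dim_{(\tau,\sigma)}\Sigma\leq\dim T+h^0(\mcT)\,.$$
\end{lemma}

\section{Direct images under arbitrary covers}\label{general}

In this section $f:C\to D$ has degree $k\geq 2$ and $V$ has rank $k$. We first show that a suitable map of corank one deforms to an isomorphism.

\begin{prop}\label{deform}
Suppose that there are a line bundle $A_0$ on $C$ with $\det f_*A_0\simeq\det V$ and a map $\alpha_0:f_*A_0\to V$ such that
\begin{enumerate}
\item $\alpha_0$ has rank $k-1$ at every point of $D$, and
\item $H^1(\sHom(\operatorname{im}\alpha_0,V))=0$.
\end{enumerate}
Then $V\simeq f_*A$ for some line bundle $A$.
\end{prop}

\begin{proof}
The line bundles $A$ with $\det f_*A\simeq\det V$ form a fibre of the norm map, which is smooth of dimension $g-h$. Let $T$ be a connected open neighbourhood of $A_0$ in this fibre, and let $\mcW$ be the direct image on $D\times T$ of a Poincar\'e bundle. After shrinking $T$, we may identify $\det\mcW$ with the pullback of $\det V$. Then the determinant is a regular function on the total space of $\sHom(\mcW,V)$. Put
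$$Y=\{(\alpha,\lambda)\in\sHom(\mcW,V)\times\mathbb{A}^1\ |\ \operatorname{rank}\alpha\geq k-1,\ \det\alpha=\lambda\}\,.$$
The differential of the determinant is non-zero at a matrix of rank at least $k-1$. Hence $Y\to D\times(T\times\mathbb{A}^1)$ is smooth. The map $\alpha_0$ is a section over $D\times\{(A_0,0)\}$. Along it, the relative tangent bundle is the kernel of a surjection $\sHom(f_*A_0,V)\to\mcO_D$, so it has rank $k^2-1$ and degree zero. By Lemma \ref{Mori} and \eqref{RH}, the point $(A_0,0,\alpha_0)$ lies on an irreducible variety $Z$ of triples $(A,\lambda,\alpha)$ with
\begin{equation}\label{lower}
\dim Z\geq g-h+1-(k^2-1)(h-1)=\deg\mcE-k(k-1)(h-1)+1\,.
\end{equation}
If $\lambda\neq0$ at some point of $Z$, then $\alpha$ is an isomorphism there and we are done.

Assume that $\lambda=0$ on $Z$. Then the universal map on $D\times Z$ has constant rank $k-1$. So $N=\ker\alpha$ varies in a family of line subbundles of $f_*A$, of constant degree $n$ say. The inclusion $N\subset f_*A$ corresponds to a non-zero section of $A\otimes f^*N^{-1}$. Its divisor $E$ has degree
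$$e=\deg\mcE+\deg V-kn\,,$$
and we get a morphism from $Z$ to the symmetric product $C^{(e)}$.

We bound its fibres. We have $A\simeq f^*N(E)$, and therefore
\begin{equation}\label{det}
N^k\simeq\det V\otimes\det\mcE\otimes\mcO_D(-f_*E)\,.
\end{equation}
So $E$ leaves finitely many choices for $A$ and for the subbundle $N\subset f_*A$. Once these are fixed, $\alpha$ is an element of $\Hom(f_*A/N,V)$. By (2) and semicontinuity, we may shrink $Z$ so that this space has dimension
$$\chi(\sHom(f_*A/N,V))=kn-\deg V-k(k-1)(h-1)\,.$$
Adding $e$, we find $\dim Z\leq\deg\mcE-k(k-1)(h-1)$. This contradicts \eqref{lower}.
\end{proof}

To construct $\alpha_0$ we start from the divisor $E$. If $E$ is an effective divisor on $C$ which contains no fibre of $f$, then $\mcO_D$ is a subbundle of $f_*\mcO_C(E)$. The quotient
$$S_E=f_*\mcO_C(E)/\mcO_D$$
is a vector bundle of rank $k-1$ and degree $\deg E-\deg\mcE$.

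\begin{lemma}\label{balance}
Let $b$ and $e$ be integers with $b<\mu_{\min}(\mcE)$ and
$$0\leq e\leq\deg\mcE-(k-1)(b+1-h)\,.$$
Then $\mu_{\max}(S_E)\leq h-1-b$ for a general effective divisor $E$ of degree $e$.
\end{lemma}

\begin{proof}
Fix a line bundle $B$ of degree $b$ on $D$. Since $H^0(\mcE^\vee\otimes B)=0$, the space $U=H^0(\mcE\otimes K\otimes B^{-1})$ has dimension
$$\chi(\mcE\otimes K\otimes B^{-1})=\deg\mcE-(k-1)(b+1-h)\geq e\,.$$
By duality for $f$, the bundle $\mcE\otimes K$ is the kernel of the trace $f_*K_C\to K$, and $S_E^\vee\otimes K$ is its intersection with $f_*K_C(-E)$. Thus $U$ is a space of sections of the line bundle $K_C\otimes f^*B^{-1}$, and $H^0(S_E^\vee\otimes K\otimes B^{-1})$ consists of the elements of $U$ which vanish on $E$. General points impose independent conditions on $U$, so
$$h^0(S_E^\vee\otimes K\otimes B^{-1})=\dim U-e=\chi(S_E^\vee\otimes K\otimes B^{-1})\,.$$
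By Serre duality, $H^0(S_E\otimes B)=0$. Hence every subbundle of $S_E\otimes B$ has Euler characteristic at most zero, that is, slope at most $h-1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Choose the integer $n$ so that $\nu=n-\mu(V)$ has integral part $(k-1)(2h+\delta)$, and put
$$b=(2k+1)h+k\delta-1,\qquad e=\deg\mcE-k\nu\,.$$
By hypothesis $b<\mu_{\min}(\mcE)$. Since $k\nu$ is an integer,
$$k(k-1)(2h+\delta)\leq k\nu\leq k(k-1)(2h+\delta)+k-1\,.$$
The left hand side equals $(k-1)(b+1-h)$, which gives the upper bound on $e$ required in Lemma \ref{balance}. Also $\deg\mcE\geq(k-1)((2k+1)h+k\delta)$, so $e\geq(k-1)(h-1)\geq0$.

Take a general $E$ of degree $e$. The right hand side of \eqref{det} has degree $kn$, so there is a line bundle $N$ of degree $n$ satisfying \eqref{det}. Let $A_0=f^*N(E)$. Then $\det f_*A_0\simeq\det V$ and $f_*A_0/N=S_E\otimes N$. By Lemma \ref{balance},
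\begin{align*}
\mu_{\min}(\sHom(S_E\otimes N,V))&\geq\mu(V)-\delta-n-(h-1-b)\\
&=2h+(k-1)(2h+\delta)-\nu>2h-1\,.
\end{align*}
So $\sHom(S_E\otimes N,V)$ is globally generated and has no $H^1$. The linear maps $\CC^{k-1}\to\CC^k$ which are not injective form a set of codimension two. Hence a general map $S_E\otimes N\to V$ is injective at every point of $D$. Its composition with $f_*A_0\to S_E\otimes N$ satisfies the hypotheses of Proposition \ref{deform}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{primitive}]
The bundle $\mcE^\vee$ has a subbundle of slope $-\mu_{\min}(\mcE)$. By Riemann--Roch, this contains an invertible subsheaf $M$ with $\deg M\geq-\mu_{\min}(\mcE)-h$. A non-zero rational section of $M$ is a function on $C$ of trace zero, so it does not come from $D$. As $f$ is primitive, it generates $\CC(C)$ over $\CC(D)$. Therefore the multiplication map $\bigoplus_{j=0}^{k-1}M^j\to f_*\mcO_C$ is injective, and comparing degrees gives
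$$\binom k2(\mu_{\min}(\mcE)+h)\geq\deg\mcE\geq(k^3-k)h\,.$$
The last inequality comes from \eqref{RH}. Thus $\mu_{\min}(\mcE)\geq(2k+1)h$, and Theorem \ref{main} applies with $\delta=0$.
\end{proof}

\begin{rmk}
Without primitivity, no bound on the genus is enough. Suppose that $f$ factors through an \'etale cover $D'\to D$ of degree $m>1$. A relatively Ulrich bundle on $C$ would push down to one on $D'$, of rank $r$ say. That bundle is globally generated of degree zero, hence trivial. But it has $mr>r$ independent sections.
\end{rmk}

\section{Direct images under spectral covers}\label{spectral section}

Let $V$ have rank $k\geq 2$, and let $L$ be a line bundle of degree $\ell\geq 2h$. The coefficients of the characteristic polynomial define the Hitchin map
$$\Phi_V:H^0(\End V\otimes L)\longrightarrow\bigoplus_{i=1}^kH^0(L^i)\,.$$
A point of the target defines a cover $f:C\to D$ in the total space of $L$, possibly singular or non-reduced. If $C$ is smooth, the point is in the image of $\Phi_V$ exactly when $V$ is the direct image of a line bundle on $C$ \cite[Proposition 3.6]{BNR}. Theorem \ref{spectral} asserts that $\Phi_V$ is surjective.

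By Riemann--Roch, the dimension of the source exceeds that of the target by at least
$$\rho=\binom k2(\ell-2h+2)\,.$$

\begin{lemma}\label{open}
If $\Phi_V^{-1}(0)$ has dimension at most $\rho$ at one of its points, then $\Phi_V$ is surjective.
\end{lemma}

\begin{proof}
Let $\phi_0$ be such a point. Take a general affine subspace $\Lambda$ through $\phi_0$ of the same dimension as the target. Then $\phi_0$ is isolated in $\Lambda\cap\Phi_V^{-1}(0)$. So $\Phi_V|_\Lambda$ is, near $\phi_0$, a finite holomorphic map between manifolds of equal dimension, and its image contains a neighbourhood of $0$. Finally, the image of $\Phi_V$ is stable under $(a_i)\mapsto(c^ia_i)$ for $c\in\CC^*$.
\end{proof}

\subsection{Nilpotent maps and flags}

As in Laumon's work \cite{La}, we study $\Phi_V^{-1}(0)$ by means of flags. For a complete flag of subbundles $0=V_0\subset V_1\subset\cdots\subset V_k=V$, write $N_i=V_i/V_{i-1}$. Let $\mfn\subset\End V$ be the bundle of endomorphisms which send each $V_i$ into $V_{i-1}$. It has a filtration with quotients $\sHom(V/V_i,N_i)$, $1\leq i<k$. The first order deformations of the flag are given by $H^0(\mfn^\vee)$, and
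\begin{equation}\label{chi}
\chi(\mfn^\vee)+\chi(\mfn\otimes L)=\rho\,.
\end{equation}
If $\phi$ is nilpotent and $\phi^{k-1}\neq0$, then the kernels of its powers form a complete flag and $\phi\in H^0(\mfn\otimes L)$.

\begin{prop}\label{flag}
Suppose that $V$ has a complete flag such that $H^1(\mfn^\vee)=H^1(\mfn\otimes L)=0$ and $\mfn\otimes L$ is globally generated. Then $\Phi_V$ is surjective.
\end{prop}

\begin{proof}
Let $\phi_0$ be a general section of $\mfn\otimes L$. It induces non-zero maps $N_{i+1}\to N_i\otimes L$, with divisors $F_i$ say. By Bertini's theorem $F_1+\cdots+F_{k-1}$ is reduced.

Consider the flags with the same degrees as the given one for which both $H^1$ vanish, each together with a section of its bundle $\mfn\otimes L$. By \eqref{chi}, these sections form a constructible set $\Omega\subset\Phi_V^{-1}(0)$ of dimension at most $\rho$. By Lemma \ref{open}, it is enough to prove the following: if $\phi$ is a family of nilpotent maps over a smooth affine curve $\Gamma$, with value $\phi_0$ at $0\in\Gamma$, then the members near $0$ lie in $\Omega$.

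On the surface $D\times\Gamma$, let $\mcV_i=\ker\phi^i$. This sheaf is reflexive, hence locally free, and it has rank $i$ because $\phi_0^{k-1}\neq0$. Outside finitely many points the $\mcV_i$ form a flag of subbundles. The restriction of $\mcV_i$ to $D\times\{0\}$ is a subsheaf of $V_i$ of the same rank. So its determinant is $(\det V_i)(-Z_i)$, where $Z_i\geq0$ and $Z_0=Z_k=0$.

Where the $\mcV_i$ form a flag, $\phi$ induces a section of
$$(\det\mcV_i)^2\otimes(\det\mcV_{i-1})^{-1}\otimes(\det\mcV_{i+1})^{-1}\otimes L\,,$$
and this section extends over the remaining points. Restricting it to $D\times\{0\}$ gives
$$2Z_i-Z_{i-1}-Z_{i+1}\leq F_i\qquad(1\leq i<k)\,.$$
Fix a point of $D$, let $z_i$ be its multiplicity in $Z_i$, and suppose that $\max z_i>0$. If the maximum is attained only once, then $2z_i-z_{i-1}-z_{i+1}\geq2$ at that index. Otherwise this expression is at least $1$ at both the first and the last index where the maximum is attained. Either case contradicts the fact that $\sum F_i$ is reduced.

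So all $Z_i$ are zero, and the $\mcV_i$ form a family of flags over a neighbourhood of $0$. The claim now follows from semicontinuity.
\end{proof}

\subsection{Construction of the flag}

We remove one line bundle at a time, without letting the instability grow.

\begin{lemma}\label{peel}
Let $I\geq2h$, and let $W$ be a vector bundle of rank at least two with $\mu_{\max}(W)-\mu_{\min}(W)\leq I$. Then $W$ has a line subbundle $N$ such that $W'=W/N$ satisfies $\mu_{\max}(W')-\mu_{\min}(W')\leq I$ and
$$\mu_{\min}(W')-\deg N>2h-1,\qquad\mu_{\max}(W')-\deg N\leq I+2h\,.$$
\end{lemma}

\begin{proof}
Let $m=\mu_{\min}(W)$, and let $U=W/W_1$ be the Harder--Narasimhan quotient of slope $m$. Any quotient $W'$ has $\mu_{\min}(W')\geq m$. So it is enough to find $N$, of degree $a\geq m-2h$, with
$$\mu_{\min}(W')-a>2h-1\quad\text{and}\quad\mu_{\max}(W')\leq m+I\,.$$

Suppose that $U$ has rank at least two. Take any $N$ of degree $a=\lceil m\rceil-2h$. Then $m-a>2h-1$, so $W\otimes N^{-1}$ is globally generated, and a general map $N\to W$ embeds $N$ as a subbundle of $U$. Now $W'$ is an extension of $U/N$ by $W_1$. Since $U$ is semistable, a subbundle of $U/N$ of rank $s$ has degree at most $(s+1)m-a$, and so slope at most $m+2h$. Hence $\mu_{\max}(W')\leq m+I$.

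Suppose that $U$ is a line bundle. Let $W_1/W_2$ be the next Harder--Narasimhan quotient, of slope $m_2$, where $m<m_2\leq m+I$. Put $a=\min\{m,\lceil m_2\rceil-2h\}$, and let $N\subset U$ be a subsheaf of degree $a$. As $m_2-a>2h-1$, the bundle $W_1\otimes N^{-1}$ is globally generated and has no $H^1$. So $N\to U$ lifts to $W$, and a general lift embeds $N$ as a subbundle of $W/W_2$. Then $W_1\subset W'$ has finite colength, which gives $\mu_{\min}(W')\geq m_2$. Further, $W'$ is an extension of $Q=(W/W_2)/N$ by $W_2$, and $Q$ contains $W_1/W_2$ with colength $m-a$. Thus
$$\mu_{\max}(Q)\leq m_2+m-a\leq\max\{m_2,m+2h\}\leq m+I\,,$$
and again $\mu_{\max}(W')\leq m+I$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{spectral} (1)]
Let $I=\max\{2h,\mu_{\max}(V)-\mu_{\min}(V)\}$. Repeated use of Lemma \ref{peel} gives a complete flag with
$$\mu_{\min}(\sHom(N_i,V/V_i))>2h-1$$
and
$$\mu_{\min}(\sHom(V/V_i,N_i)\otimes L)\geq\ell-I-2h\geq2h$$
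for $1\leq i<k$. So $\mfn^\vee$ and $\mfn\otimes L$ both have minimal slope greater than $2h-1$, and Proposition \ref{flag} applies.
\end{proof}

\section{Determinantal expression of a spectral cover}\label{trivial section}

For the trivial bundle there is a more economical nilpotent map. It is built from a pencil whose square is contained in $L$.

\subsection{Square roots}

\begin{prop}\label{root}
Let $\deg L\geq2h+4$. Then there is a basepoint free line bundle $M$ of degree $h+1$ with $H^1(M)=0$ and $H^0(L\otimes M^{-2})\neq0$.
\end{prop}

\begin{proof}
After subtracting points from $L$, we may assume that $\deg L=2h+4$. Let $J$ be the Jacobian of $D$, and consider
$$S=\{(M,x_1,x_2)\in\Pic^{h+1}(D)\times D\times D\ |\ M^2\simeq L(-x_1-x_2)\}\,.$$
This surface is an \'etale $J[2]$-cover of $D\times D$. By a \emph{coordinate curve} we mean a curve in $S$ on which $x_1$ or $x_2$ has a given value. Such a curve is the pullback of the doubling map of $J$ by an Abel--Jacobi map. It is connected, since $\pi_1(D)\to\pi_1(J)$ is surjective.

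No translate of the theta divisor contains $J[2]$, cf. \cite[Theorem 1.1]{MP}. So for any $M$ of degree $h+1$ and any $p\in D$, there is an $\eta\in J[2]$ such that $M\otimes\eta(-2p)$ has no cohomology. In particular $H^1(M\otimes\eta(-p))=0$. This proves:
\begin{itemize}
\item[$(*)$] for fixed $p\in D$, a coordinate curve has only finitely many points at which $H^1(M(-p))\neq0$.
\end{itemize}
Hence at a general point of $S$ we have $H^1(M)=0$ and $h^0(M)=2$, and neither $x_1$ nor $x_2$ is a basepoint of $M$.

Suppose that $M$ has a basepoint at a general point of $S$. On a small analytic open set, with coordinates $x=(x_1,x_2)$, we can then choose a basepoint $p(x)$ holomorphically. By $(*)$, neither $\partial p/\partial x_1$ nor $\partial p/\partial x_2$ vanishes identically. After shrinking, we may assume that they vanish nowhere, that $x_1\neq x_2$, and that the conclusions of the previous paragraph hold throughout. In particular $p(x)\neq x_1,x_2$.

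We now differentiate sections with respect to $x$, as is done with Baker--Akhiezer functions. Fix a point $(M^\circ,x_1^\circ,x_2^\circ)$ of our open set. Choose coordinate discs $\Delta_i=\{|z_i|<1\}$ centred at $x_i^\circ$, whose closures are disjoint and avoid $p(x^\circ)$, and trivialize $M^\circ$ on them. For $x$ near $x^\circ=(0,0)$, let $M_x$ be the line bundle obtained by regluing $M^\circ$ as follows. A section of $M_x$ is a triple $(\sigma,u_1,u_2)$, where $\sigma$ is a section of $M^\circ$ outside the discs $|z_i|\leq1/2$, the function $u_i$ is holomorphic on $\Delta_i$, and
$$\sigma=(1-x_i/z_i)^{1/2}\,u_i\qquad\text{for }1/2<|z_i|<1\,.$$
Then $M_x^2\simeq(M^\circ)^2(x_1^\circ+x_2^\circ-x_1-x_2)$, so $M_x$ is the line bundle at the point $x$ of $S$.

Let $s=(\sigma,u_1,u_2)$ be a holomorphic family of sections of $M_x$ which vanishes at $x_1$ for all $x$. Then
$$\partial_1s=\Big(\frac{\partial\sigma}{\partial x_1},\ \frac{\partial u_1}{\partial x_1}-\frac{u_1}{2(z_1-x_1)},\ \frac{\partial u_2}{\partial x_1}\Big)$$
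is again a family of sections of $M_x$. It has two properties.
\begin{enumerate}
\item[(a)] If $s$ also vanishes at $x_2$ for all $x$, then so does $\partial_1s$.
\item[(b)] If $s$ has constant order $m\geq1$ at $p(x)$, then $\partial_1s$ has order exactly $m-1$ there. This is because $\partial p/\partial x_1\neq0$.
\end{enumerate}
The operator $\partial_2$ is defined in the same way.

For $i=1,2$, let $s_i$ be a holomorphic family of generators of the line $H^0(M_x(-x_i))$. On a smaller open set, $s_i$ has constant order $m_i$ at $p(x)$, and $m_i\geq1$ since $p(x)$ is a basepoint. By (b), $M_x$ also has a section of order $m_i-1$ at $p(x)$. A pencil has just two vanishing orders at a point, and the section of larger order is unique up to a scalar. Hence $s_1$ and $s_2$ are proportional. So $s_1$ vanishes at $x_2$, and by (a) so does $\partial_1s_1$. Thus $\partial_1s_1$ is a multiple of $s_1$, which contradicts (b).
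\end{proof}

\subsection{The trivial bundle}

\begin{proof}[Proof of Theorem \ref{spectral} (2)]
Here the source of $\Phi_V$ is $\gl_k\otimes H^0(L)$. Let $\mathcal U$ be the open set of those $\phi$ for which $\phi^{k-1}\neq0$ and the linear map
$$\gl_k\otimes H^0(K)\longrightarrow\bigoplus_{j=0}^{k-1}H^0(K\otimes L^j),\qquad\psi\longmapsto\big(\operatorname{tr}(\psi\phi^j)\big)_j$$
is injective. By Lemma \ref{open}, it is enough to show that $\mathcal U\cap\Phi_V^{-1}(0)$ is non-empty and has dimension at most $\rho$.

We begin with the dimension. Let $Y\to D$ be the Springer resolution twisted by $L$. Its points over $x\in D$ are pairs consisting of a complete flag in $\CC^k$ and an element of $\gl_k\otimes L_x$ which is strictly triangular for the flag. The morphism $Y\to D$ is smooth. A nilpotent $\phi\in\mathcal U$, together with its flag, is a section of $Y$. The relative tangent bundle $\mcT$ along this section is an extension of $\mfn^\vee$ by $\mfn\otimes L$, so $\chi(\mcT)=\rho$ by \eqref{chi}.

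The group $GL_k$ acts on the fibres of $Y$, and the nilpotents with one Jordan block give an open orbit. So the derivative of the action, $\gl_k\otimes\mcO_D\to\mcT$, is generically surjective. It kills the powers of $\phi$, since they commute with $\phi$ and preserve its flag. Dualizing by means of the trace form, we see that $H^0(\mcT^\vee\otimes K)$ embeds in the space of $\psi\in\gl_k\otimes H^0(K)$ with $\operatorname{tr}(\psi\phi^j)=0$ for all $j$. This space is zero, so $h^0(\mcT)=\rho$. By Lemma \ref{Mori}, the set $\mathcal U\cap\Phi_V^{-1}(0)$ is covered by the images of countably many varieties of dimension at most $\rho$. Hence its dimension is at most $\rho$.

It remains to exhibit a point. Take $M$ as in Proposition \ref{root}, a basis $s,t$ of $H^0(M)$, and a non-zero section $u$ of $L\otimes M^{-2}$. Let $\varepsilon(s,t)$ be the image of the nilpotent matrix
$$\begin{pmatrix}st&-s^2\\ t^2&-st\end{pmatrix}$$
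under the representation $\mathfrak{sl}_2\to\End(\Sym^{k-1}\CC^2)=\gl_k$. It is nilpotent with one Jordan block. We claim that $\phi_0=u\,\varepsilon(s,t)$ lies in $\mathcal U$.

For $0\leq j\leq k-1$, the power $\varepsilon^j$ is a non-zero $SL_2$-equivariant polynomial map $\CC^2\to\gl_k$, homogeneous of degree $2j$. Write
$$\varepsilon^j=\sum_{i=0}^{2j}s^it^{2j-i}\varepsilon_{ji}\,.$$
By Schur's lemma, for each $j$ the $\varepsilon_{ji}$ form a basis of a subrepresentation isomorphic to $\Sym^{2j}\CC^2$. These representations are distinct and their dimensions add up to $k^2$. So all the $\varepsilon_{ji}$ together form a basis of $\gl_k$.

Suppose that $\operatorname{tr}(\psi\phi_0^j)=0$ for all $j$, and put $\omega_{ji}=\operatorname{tr}(\psi\varepsilon_{ji})\in H^0(K)$. Then $\sum_is^it^{2j-i}\omega_{ji}=0$. Since $s$ and $t$ have no common zero, the first non-zero $\omega_{ji}$ in this sum would be divisible by $s$. This is impossible, as $H^0(K\otimes M^{-1})=0$. Hence all $\omega_{ji}$ vanish and $\psi=0$.
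\end{proof}

\section{Ulrich bundles on double covers}\label{double section}

\begin{proof}[Proof of Theorem \ref{double}]
The cover has an equation $y^2=r$ with $r\in H^0(L^2)$, where $\deg L=g-2h+1\geq2h+4$. By Theorem \ref{spectral} (2), the polynomial $y^2-r$ is the characteristic polynomial of a $2\times2$ matrix with entries in $H^0(L)$. Equivalently,
\begin{equation}\label{rank three}
r=a^2+bc\qquad\text{with }a,b,c\in H^0(L)\,.
\end{equation}
So there is a line bundle $A$ on $C$ with $f_*A\simeq\mcO_D^2$. It has degree $g-2h+1$ and $h^0(A)=2$, and it is globally generated because it is a quotient of $f^*f_*A$. It is not a pullback, since $f_*f^*B=B\oplus(B\otimes L^{-1})$ is never trivial. Conversely, a basepoint free line bundle of this degree which is not a pullback has trivial direct image \cite[Lemma 4.2]{MNP}. The examples with $g=4h$ are given in Proposition \ref{example}.
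\end{proof}

The lifting theorem of \cite{MNP} turns this into a statement about surfaces.

\begin{coro}
Let $Y$ be a smooth projective surface with $H^1(\mcO_Y)=0$, and let $X\to Y$ be a double cover branched along a smooth divisor $B\in|L^2|$. Assume that $K_Y\cdot L\leq-6$ and that $|L|$ contains a smooth connected curve $D$ transversal to $B$. Then $X$ admits a relatively Ulrich bundle of rank two.
\end{coro}

\begin{proof}
Let $h\geq0$ be the genus of $D$. By adjunction, $\deg L|_D=2h-2-K_Y\cdot L\geq2h+4$. So the smooth double cover $X\times_YD\to D$ has a relatively Ulrich line bundle. This is Theorem \ref{double} if $h\geq1$. If $h=0$, then \eqref{rank three} holds because binary forms factor. By \cite[Theorem 4.1]{MNP}, when $H^1(\mcO_Y)=0$ a relatively Ulrich bundle over a smooth irreducible member of $|L|$ gives one of twice the rank on $X$.
\end{proof}

For $Y=\PP^2$ and $\deg B\geq4$ this recovers \cite[Theorem 1.1]{MNP}, without the use of secant varieties.

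\section{Appendix}

We show that the bound $2h+4$ cannot be lowered by more than three for any $k$, nor by more than two for $k=2$ and $h\geq2$.

\begin{prop}
Let $\deg L=2h$ and $V=\mcO_D^k$ with $k\geq2$. Then $\Phi_V$ is not dominant.
\end{prop}

\begin{proof}
Since $H^1(L)=0$, a dominant $\Phi_V$ would have general fibres of dimension $\rho=k(k-1)$. As $L$ is globally generated of positive degree, a general spectral cover is smooth and connected. A point $\phi$ of its fibre corresponds to a line bundle on the cover. A constant matrix commuting with $\phi$ is an endomorphism of this line bundle, hence a scalar. So the conjugates of $\phi$ form a subset of the fibre of dimension $k^2-1>k(k-1)$, a contradiction.
\end{proof}

The next example extends to every genus the genus two example in the Appendix of \cite{MNP}, and uses the same kind of line bundle.

\begin{prop}\label{example}
Every hyperelliptic curve $D$ of genus $h\geq2$ has a smooth double cover of genus $4h$ with no relatively Ulrich line bundle.
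\end{prop}

\begin{proof}
Let $H$ be the hyperelliptic line bundle and $P\in D$. Choose a basis $s,t$ of $H^0(H)$ such that $s$ has two distinct zeros, both different from $P$. Write $R_j$ for the space of forms of degree $j$ in $s,t$, and $w$ for the section of $\mcO_D(P)$. The line bundle $L=H^h(P)$ has degree $2h+1$, so it is basepoint free and
$$H^0(L)=wR_h\oplus\CC u\qquad\text{with }u(P)\neq0\,.$$
The sum $w^2R_{2h}+wuR_h+\CC u^2$ in $H^0(L^2)$ is direct. Indeed, only $u^2$ is non-zero at $P$. Moreover the rational section $u/w$ of $H^h$ has a simple pole at $P$ and no other pole, so it is not a quotient of forms in $s,t$.

The sections $wr_1+usc_1$, with $r_1\in R_{2h-1}$ and $c_1\in R_{h-2}$, form a basepoint free linear system. So for general $r_1$ and $c_1$ the section
$$r=ws\,(wr_1+usc_1)=w^2\,sr_1+wu\,s^2c_1\in H^0(L^2)$$
has simple zeros, $c_1\neq0$, and $s$ does not divide $r_1$. The cover $y^2=r$ is smooth of genus $4h$. We show that \eqref{rank three} has no solution.

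Let $q(a,b,c)=a^2+bc$, and suppose that $r=q(wv_0+uv_1)$ with $v_0\in R_h^3$ and $v_1\in\CC^3$. Comparing components in the direct sum gives $q(v_1)=0$, and $v_1\neq0$ because $c_1\neq0$. After an orthogonal change of coordinates, $v_1=(0,1,0)$. If $v_0=(a_0,b_0,c_0)$, the other two components give
$$c_0=s^2c_1,\qquad a_0^2+b_0c_0=sr_1\,.$$
Then $s$ divides $a_0$, so $s^2$ divides $sr_1$. This contradicts the choice of $r_1$.
\end{proof}

\end{document}
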